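\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\title{Monotonicity in Counts of Numerical Semigroups with a Given Ordinarization Number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $n_{g,r}$ be the number of numerical semigroups of genus $g$ with exactly $r$ elements in $[1,g]$. Bras-Amor\'os conjectured in 2012 that $n_{g,r}\le n_{g+1,r}$. We prove this whenever $g-2r$ exceeds an absolute constant, which establishes the conjecture up to finitely many inequalities. One coefficient estimate in the proof follows Zhang's treatment of powers of series close to $(1-z)^{-1}$. For large $g$ and $1\le r\le (g+2)/3$, we show that $n_{g+1,r}-n_{g,r}$ is at least half of a coefficient of $(1-z)^{-r}(1-z^2)^{-r}$.
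\end{abstract}
\maketitle

\section{Introduction}

A \textbf{numerical semigroup} is a set $S\subseteq\N=\{0,1,2,\dots\}$ that contains $0$, is closed under addition, and has finite complement. The elements of $\N\setminus S$ are its \textbf{gaps}, and their number $g$ is its \textbf{genus}. The least positive element is the \textbf{multiplicity} $m$, and the largest gap is the \textbf{Frobenius number} $F$. Repeatedly deleting $m$ and inserting $F$ leads to the semigroup $\{0,g+1,g+2,\dots\}$. The number of steps is the \textbf{ordinarization number} $r=|S\cap[1,g]|$.

The number $n_g$ of numerical semigroups of genus $g$ has been studied intensively since Bras-Amor\'os \cite{BA08} observed its Fibonacci-like growth; see the survey of Kaplan \cite{Ka}. Zhai \cite{Zhai} proved that $n_g$ is asymptotic to a constant times the $g$-th power of the golden ratio, and Zhu \cite{Zhu} obtained an exponentially smaller error term. Liu \cite{Liu} recently proved that $n_g\le n_{g+1}$ for every $g$.

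We study a refinement of the last inequality. Let $n_{g,r}$ count the numerical semigroups of genus $g$ and ordinarization number $r$. It vanishes for $g<2r$.

\begin{conjecture}[Bras-Amor\'os \cite{BA12}]\label{conj}
For all $g$ and $r$, we have $n_{g,r}\le n_{g+1,r}$.
\end{conjecture}

Earlier results concern the two ends of the range of $r$. Bras-Amor\'os \cite{BA12} proved the conjecture for $r=1$ and for $r\ge\max(g/3+1,\lfloor (g+1)/2\rfloor-14)$. Cyrusian and Kaplan \cite{CK} studied fixed $r$ through Ehrhart theory and found a formula for $r=2$. The theorems of Zhai, Zhu and Liu concern the sum over $r$ and do not compare individual terms.

One of our estimates (Lemma \ref{lem:saddle}) follows the work of Zhang \cite{Zh} on powers of series whose coefficients are all at least $1$. Zhang computes finite differences exactly on the terms that carry factors $(1-z)^{-1}$, and bounds the remaining terms by their size. He also estimates the coefficients of such powers by the saddle point method of Odlyzko and Richmond \cite{OR}. The series relevant to Conjecture \ref{conj} is
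$$f(z):=\frac1{(1-z)(1-z^2)}=1+z+2z^2+2z^3+\cdots.$$
Indeed, for $r\ge1$, the semigroups with $F<2m$ contribute $z^{3r-1}f^r(z)/(1-z)$ to $\sum_g n_{g,r}z^g$. Taking a difference in $g$ cancels the factor $(1-z)^{-1}$ and leaves a coefficient of $f^r$. We show that the other semigroups cannot offset this gain. Write $a_{n,k}=[z^n]f^k(z)$.

\begin{theorem}\label{thm:dense}
Fix $\varepsilon>0$. For all sufficiently large $g$ and all $\varepsilon g\le r\le (g+2)/3$, we have
\begin{equation}\label{eq:main}
n_{g+1,r}-n_{g,r}\ge\tfrac12\,a_{g-3r+2,\,r}.
\end{equation}
\end{theorem}

When $r/g$ is small, the gain is small compared with $n_{g,r}$, and estimates on the exponential scale are not enough. We treat this range by switching arguments.

\begin{theorem}\label{thm:sparse}
There is an $\varepsilon>0$ such that \eqref{eq:main} holds for all sufficiently large $g$ and all $1\le r\le\varepsilon g$.
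\end{theorem}

The lemmas behind Theorem \ref{thm:dense} also cover $r>(g+2)/3$, and we arrive at our main result.

\begin{theorem}\label{thm:final}
There is an absolute constant $g_0$ such that $n_{g,r}\le n_{g+1,r}$ whenever $g\ge 2r+g_0$. If $g\ge g_0$ is even, the inequality holds for every $r$.
\end{theorem}

For large odd $g<2r+g_0$, both sides of the conjectured inequality depend only on $g-2r$. So only finitely many inequalities of Conjecture \ref{conj} remain. We do not verify these, and we do not compute $g_0$.

\section{Proof of Theorem \ref{thm:dense}}

Throughout, $g$ is large, intervals denote sets of integers, and $c,C$ are positive constants that may change from line to line. Real upper entries of binomial coefficients are rounded down. We write $S/d=\{x\in\N:dx\in S\}$.

Let $S$ have genus $g$ and ordinarization number $r\ge1$. Since $x$ and $F-x$ are never both in $S$, we have $F<2g$. Put
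$$A=S\cap[1,g],\qquad B=(g,2g]\setminus S,\qquad j=g-3r.$$
Then $|A|=|B|=r$ and $|S\cap[0,2g]|=g+1$.

We first isolate a family on which the difference can be handled by an injection. Call $S$ \textbf{tame} if $2m>g$ and $F<3m$, and let $n^*_{g,r}$ count the tame semigroups. For $X\subseteq(g/2,g]$, define
$$Y(X)=(g,g+\min X]\setminus(X+X),\qquad Y(\emptyset)=(g,2g].$$
A \textbf{flat pair} consists of such a set $X$ and a subset of $Y(X)$. The number of flat pairs with sizes $i$ and $l$ is
$$\Phi(i,l)=\sum_{|X|=i}\binom{|Y(X)|}{l}.$$
The map $S\mapsto S^+$ below is the one used by Eliahou and Fromentin \cite{EF}; see also \cite{Zhu}.

\begin{lemma}\label{lem:tame}
We have $n^*_{g+1,r}-n^*_{g,r}\ge\Phi(r,r-1)\ge a_{j+2,r}$.
\end{lemma}

\begin{proof}
For any semigroup with $F<3m$, put
$$S^+=\{0\}\cup\big((S\cap[m,2m))+1\big)\cup\{2m+1\}\cup\big((S\cap[2m,\infty))+2\big).$$
A sum of two positive elements of $S^+$ is either $x+y+2$ with $x,y\in S\cap[m,2m)$, or at least $3m+2$. So $S^+$ is a semigroup, and its genus and multiplicity each exceed those of $S$ by one. If $S$ is tame, then $S^+$ is tame and $S^+\cap[1,g+1]=A+1$. This injection produces only semigroups that contain twice their multiplicity minus one.

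Now take a flat pair $(X,Z)$ of sizes $r$ and $r-1$. The set $S=\{0\}\cup X\cup((g,\infty)\setminus Z)$ is a semigroup of genus $g-1$ with $F<3m$. Then $S^+\setminus\{2m+1\}$ is tame, has genus $g+1$ and ordinarization number $r$, and is outside the image above. This proves the first inequality.

Since $Y(X)\supseteq(g,2\min X)$, summing over $u=g-\min X$ gives
\begin{equation}\label{eq:sum}
\Phi(r,r-1)\ge\sum_{2u+v=g-1}\binom u{r-1}\binom v{r-1}=[z^{g-1}]\,z^{3r-3}f^r(z)=a_{j+2,r}.\qedhere
\end{equation}
\end{proof}

We estimate this coefficient as in \cite{OR,Zh}.

\begin{lemma}\label{lem:saddle}
Let $n/k$ lie in a fixed compact subset of $(0,\infty)$, and let $\rho\in(0,1)$ solve $\rho f'(\rho)/f(\rho)=n/k$. Then $a_{n,k}\ge ck^{-1/2}\rho^{-n}f^k(\rho)$ for large $k$.
\end{lemma}

\begin{proof}
The radius $\rho$ stays in a compact subset of $(0,1)$. With $\phi(\theta)=e^{-in\theta/k}f(\rho e^{i\theta})/f(\rho)$, Cauchy's formula reads
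$$a_{n,k}=\frac{\rho^{-n}f^k(\rho)}{2\pi}\int_{-\pi}^{\pi}\phi^k(\theta)\,d\theta.$$
The series $f(z)-(1-z)^{-1}$ has nonnegative coefficients, so
$$f(\rho)-|f(\rho e^{i\theta})|\ge\frac1{1-\rho}-\frac1{|1-\rho e^{i\theta}|}\ge c\theta^2.$$
Near $0$, the choice of $\rho$ gives $\arg\phi(\theta)=O(|\theta|^3)$, and $|\phi(\theta)|\ge e^{-C\theta^2}$. On a small enough arc $|\theta|\le ck^{-1/3}$ we therefore have $|\arg\phi^k|<\pi/4$, and this arc contributes at least $ck^{-1/2}$. The rest of the circle contributes $O(e^{-ck^{1/3}})$.
\end{proof}

To count the semigroups that are not tame, we group them into few classes.

\begin{lemma}\label{lem:box}
The semigroups of genus $g$ can be partitioned into $e^{o(g)}$ classes, called \textbf{boxes}, with the following properties. Each box has sets $E,G\subseteq[1,2g]$ with $(E+E)\cap G=\emptyset$. Its members agree outside $U=E\cap G$. Each member has all but $o(g)$ of its elements in $[1,2g]$ inside $E$, and all but $o(g)$ of its gaps inside $G$.

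Moreover, $|U|\le\tau+o(g)$ for every $\tau\in E$. If $\tau$ is even, each parity class contains at most $\tau/2+o(g)$ points of $U$.
\end{lemma}

\begin{proof}
We use the following case of the container theorem \cite{BMS,ST}. Suppose that a $3$-uniform hypergraph has $\Theta(g)$ vertices and $\Theta(g^2)$ edges, and that any two vertices lie in at most one edge. Then there are $e^{o(g)}$ sets, each spanning $o(g^2)$ edges, such that every independent set is contained in one of them.

Take two copies of $[1,2g]$, with an edge joining distinct $x,y$ in the first copy to $x+y$ in the second. The elements and gaps of a semigroup form an independent set. We obtain $e^{o(g)}$ pairs $(E,G)$, each with $o(g^2)$ solutions of $x+y=z$ in $E\times E\times G$. Green's removal lemma \cite{Gr} says that all these solutions can be destroyed by deleting $o(g)$ points from $E$ and $G$. Specifying which deleted points lie in the semigroup gives the boxes.

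Finally, $(E+\tau)\cap[1,2g]$ has at least $|E|-\tau$ points and misses $G$. All but $o(g)$ of these points lie in $E\setminus G$, so $|U|\le\tau+o(g)$. For even $\tau$, the same argument applies within each parity class.
\end{proof}

For large $r$, a second family must be treated exactly. We use the following observation about a numerical semigroup $T$:
\begin{equation}\label{eq:half}
|T\cap[1,x]|>x/2\quad\Longrightarrow\quad T\supseteq(x,\infty).
\end{equation}
Indeed, if $b$ were the least gap above $x$, then $T$ would contain more than half of $[1,b-1]$, and so two elements with sum $b$.

Let $e_\gamma$ count the pairs $(T,I)$ in which $T$ is a numerical semigroup of genus $\gamma$, $0\in I\subseteq\N$, and $I+T\subseteq I$. The next description is essentially known \cite{BA12,BT}.

\begin{lemma}\label{lem:even}
If $A$ has more than $g/4$ even elements, then $A\subseteq2\Z$. For $r>g/4$, the number of semigroups counted by $n_{g,r}$ with $A\subseteq 2\Z$ is $e_{\lfloor g/2\rfloor-r}$.
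\end{lemma}

\begin{proof}
Suppose that $A$ has $r'>g/4$ even elements. By \eqref{eq:half}, $T=S/2$ has genus $\gamma=\lfloor g/2\rfloor-r'<g/4$. If $b$ is the least odd element of $S$, then $S=\{2t:t\in T\}\cup\{b+2i:i\in I\}$ for a pair $(T,I)$ as above, and
$$g=\gamma+(b-1)/2+|\N\setminus I|.$$
As $I\supseteq T$, we get $b\ge2g-4\gamma+1>g$, so $A\subseteq2\Z$.

Conversely, given $(T,I)$ with $\gamma<g/4$, define $b$ and $S$ by these formulas. Then $b>g$ and $T\supseteq[2\gamma,\infty)$. So $S$ is a semigroup of genus $g$ with $A\subseteq2\Z$ and $r=\lfloor g/2\rfloor-\gamma$.
\end{proof}

\begin{lemma}\label{lem:emono}
We have $e_\gamma\le e_{\gamma+1}$ for all sufficiently large $\gamma$.
\end{lemma}

\begin{proof}
Let $\mu$ denote the multiplicity of $T$. The pairs with $T\supseteq[2\mu,\infty)$ and $I\supseteq[\mu,\infty)$ give
$$e_\gamma\ge\sum_\ell2^\ell\binom{\ell}{\gamma-\ell}=[z^\gamma]\frac1{1-2z-2z^2}\ge c(1+\sqrt3)^\gamma.$$
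We claim that only $o(e_\gamma)$ pairs have $\mu<0.7\gamma$. Encode the pairs as semigroups of genus $5\gamma$ by Lemma \ref{lem:even}. Fix $\mu<0.7\gamma$ and a box, and let $2t$ be the least even element of $E$.

Each parity class has at most $t+o(\gamma)$ points of $U$. A member of the box has $t-o(\gamma)$ even gaps below $2t$, and hence at most $\gamma-t+o(\gamma)$ even gaps in $U$. For fixed $y\in(0,1]$, its even part therefore has at most $e^{o(\gamma)}y^{t-\gamma}(1+y)^t$ possibilities.

Its odd part is closed under adding $2\mu$. So an odd residue class modulo $2\mu$ with $k$ points in $U$ allows at most $k+1\le\min(2^k,\frac43(\frac32)^k)$ choices. Altogether the number of members is at most
$$e^{o(\gamma)}\,y^{-\gamma}\,(2y(1+y))^t\,\min\big(1,(3/4)^{t-\mu}\big).$$
If $t\le0.75\gamma$, take $y=1/2$ to get at most $2.72^\gamma$. Otherwise take $y=1/(1+\sqrt3)$ to get at most $e^{o(\gamma)}(3/4)^{0.05\gamma}(1+\sqrt3)^\gamma$. Since $1+\sqrt3>2.73$, the claim follows.

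If $\mu\ge0.7\gamma$, then $(\mu,2\mu)$ contains at least $0.4\gamma-2$ elements and at most $0.3\gamma+1$ gaps of $T$. Deleting any one of these elements from $T$ gives a pair counted by $e_{\gamma+1}$. Each resulting pair arises at most $0.3\gamma+2$ times. Hence $e_{\gamma+1}\ge(4/3-o(1))e_\gamma$.
\end{proof}

Call $S$ \textbf{even} if $r\ge0.26g$ and $A\subseteq2\Z$. Call it \textbf{wild} if it is neither tame nor even. A wild semigroup has $2m\le g$ or $3m<F$, so it has $m<2g/3$.

A tame semigroup with $A\subseteq2\Z$ has $r\le g/4+1$. Thus, for $r\ge0.26g$, the families in Lemmas \ref{lem:tame} and \ref{lem:even} are disjoint in both genus $g$ and genus $g+1$. By Lemmas \ref{lem:tame}, \ref{lem:even} and \ref{lem:emono}, Theorem \ref{thm:dense} follows from
\begin{equation}\label{eq:wild}
\#\{\text{wild semigroups counted by }n_{g,r}\}\le\tfrac12a_{j+2,r}.
\end{equation}

We need two results on sumsets. Let $X\subseteq\Z$ be finite with $|X|\ge3$, let $d$ be the greatest common divisor of its differences, and put $\ell=(\max X-\min X)/d$.
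\begin{itemize}
\item \emph{Freiman's theorem} \cite{Fr,Fr2}. If $|X+X|\le3|X|-4$, then $\ell\le|X+X|-|X|$, and $X+X$ contains a progression of difference $d$ with $2|X|-1$ terms.
\item \emph{Lev's theorem} \cite{Lev}. The $h$-fold sumsets satisfy $|hX|-|(h-1)X|\ge\min(\ell,h(|X|-2)+1)$ for all $h\ge1$.
\end{itemize}

\begin{lemma}\label{lem:bulk}
For fixed $\varepsilon>0$ and large $g$, \eqref{eq:wild} holds when $\varepsilon g\le r\le(1/3-\varepsilon)g$.
\end{lemma}

\begin{proof}
It suffices to show that each box contains at most $e^{-cg}a_{j+2,r}$ wild semigroups with the given $r$, where $c$ depends on $\varepsilon$. Take a box containing one. Put
$$E_1=E\cap[1,g],\quad G_2=G\cap(g,2g],\quad u=|E_1|,\quad v=|G_2|,\quad\tau=\min E.$$
Note that $u\ge r-o(g)$. We first reduce to the case
\begin{equation}\label{eq:uv}
2u+v\le g+o(g).
\end{equation}
If $\tau>g/2$, this follows from $E_1+E_1\subseteq(g,2g]\setminus G$.

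Suppose that $\tau\le g/2$ and $r<0.26g$, so $|U|\le g/2+o(g)$. If $r\le g/8$, the box has at most $e^{o(g)}\binom{g/2}{2r}=e^{o(g)}\binom{g/4}r^2$ relevant members. By \eqref{eq:sum},
$$a_{j+2,r}\ge e^{-o(g)}\binom{g/4}r\binom{g/2}r\ge e^{-o(g)}2^r\binom{g/4}r^2,$$
which suffices. If $r\ge g/8$, the box has at most $2^{g/2+o(g)}<e^{0.35g}$ members. On the other hand,
$$a_{j+2,r}\ge e^{-o(g)}\binom{0.3g}r\binom{0.4g}r\ge e^{0.37g}.$$
For the last step, the exponential rate is concave in $r/g$, exceeds $0.45$ at $1/8$, and exceeds $0.376$ at $0.26$.

Suppose that $r\ge0.26g$, and let $X=E_1\cup\{0\}$. All but $o(g)$ points of $(X+X)\cap[0,g]$ lie in $X$, so $|X+X|\le u+g-v+o(g)$. If $|X+X|\ge3|X|-3$, we obtain \eqref{eq:uv}. Otherwise consider $d=\gcd X$, which is at most $3$.
\begin{itemize}
\item If $d=1$, put $M=\max X$. Freiman's theorem gives $|X+X|\ge M+|X|$, so $X+X$ covers all but $o(g)$ of $(M,2M]$. Our semigroup then has $o(g)$ gaps in $(M,2M]$. It also has an element in $[g/4,M]$, and translating by that element shows that it has $o(g)$ gaps above $M$. This contradicts $|B|=r$.
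\item If $d=2$, our semigroup is even by Lemma \ref{lem:even}, a contradiction.
\item If $d=3$, then $\tau\le g-3u+3\le j+o(g)$, so the box has at most $2^{j+o(g)}$ members. This suffices, because $3\varepsilon g\le j<r$ and $a_{j+2,r}\ge\binom{r+j+1}{j+2}\ge4^{j-o(g)}$.
\end{itemize}

Now assume \eqref{eq:uv}, and fix $m<2g/3$. Take $\rho$ from Lemma \ref{lem:saddle} with $n=j+2$ and $k=r$. Independently, declare each point of $E_1$ an element with probability $1-\rho^2$, and each point of $G_2$ a gap with probability $1-\rho$. A member of the box is determined by its pattern on $E_1\cup G_2\supseteq U$. If it has ordinarization number $r$, this pattern has probability
$$e^{o(g)}\rho^{2u+v-3r}f^{-r}(\rho)\ge e^{-o(g)}/a_{j+2,r}.$$
So it is enough to show that the members with multiplicity $m$ have total probability at most $e^{-cg}$.

Put $u_*=r/(1-\rho^2)$ and $v_*=r/(1-\rho)$. The saddle point equation is $2u_*+v_*=g+2$, whence
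$$u_*+v_*=\frac{2+\rho}{3+\rho}(g+2)\ge\Big(\frac23+\frac\rho{12}\Big)g.$$
If $u+v\le(2/3+\rho/24)g$, then $u\le u_*-\rho g/48$ or $v\le v_*-\rho g/48$. By Hoeffding's inequality, having $r-o(g)$ elements in $E_1$ and $r-o(g)$ gaps in $G_2$ then has probability at most $e^{-cg}$.

Otherwise $E_1\cup G_2$ contains at least $(u+v-m)/2\ge\rho g/48$ disjoint pairs $x<x'$ with $x\equiv x'\pmod m$. For each pair, the outcome in which $x$ is an element and $x'$ is a gap is forbidden, and it has probability at least $c$. The bound follows by independence.
\end{proof}

Near $r=g/3$ the coefficient $a_{j+2,r}$ need not be exponentially large, and we require exact structure.

\begin{lemma}\label{lem:structure}
Suppose that $r\ge(1/3-10^{-4})g$, $m\le g/2$ and $\gcd A=1$. Then, for some $d\in\{3,4\}$, the semigroup $S/d$ has genus at most $j+1$, and $A\setminus d\Z$ lies in one residue class modulo $d$. In particular $j\ge-1$. If $j=-1$, there are $O(1)$ such semigroups.
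\end{lemma}

\begin{proof}
Put
$$X=S\cap[1,g/2],\quad k=|X|,\quad s=\max X,\quad d=\gcd X,\quad A^+=A\setminus X,\quad n=r-k.$$
By maximality, $s>g/4$ and $2s\in A^+$. Also $j\le0.0003g$. By Lemma \ref{lem:even}, $A$ has at most $g/4$ even elements.

\emph{Step 1: $k>g/10+1$.} Suppose not. Then $n\ge0.23g$ and $|A^++A^+|\le g-r\le3n-4$. The differences of $A^+$ have greatest common divisor $1$ or $2$.

If it is $2$, then $A^+\subseteq2\Z$, since $2s\in A^+$. Every odd $x\in X$ must satisfy $x+\min A^+>g$, so $x\ge2n-1$. Thus $A$ has at most $0.02g+2$ odd elements, and too many even ones.

So it is $1$, and $A^++A^+$ contains $2n-1$ consecutive integers. As $m\le g/2-k+1\le2n-1$, we get $S\supseteq[2g-2n+2,\infty)$. With $w=g-2n+1$, this means that
\begin{equation}\label{eq:window}
|S\cap(g,g+w]|=w-r=2k+j+1.
\end{equation}
If $w<s$, translate $A^+\cap(g-s,g-s+w]$ by $s$. This gives $w-r\ge n+w-(g+1)/2$, which is false.

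Hence $w\ge s$. The function $\nu(x)=|S\cap(x-s,x]|$ is nondecreasing because $s\in S$, and \eqref{eq:window} gives $\nu(g+s)\le2k+j+1$. The inequalities $n\le2\nu(g)$ and $n\le\nu(g)+g/2-s+1$ now yield
$$k\ge0.066g,\qquad g/2-s\ge0.032g.$$
In particular $d\le7$. Let $s'$ be the largest multiple of $d$ not exceeding $g/2$. Then $s'-s\ge0.03g$, the number $s'$ is a gap, and $X\subseteq(s'-s,s]$ by the maximality of $s$. Pairing $x$ with $s'-x$ gives $2k\le(2s-s')/d+1$, so $s/d\ge2k+0.003g$. Lev's theorem for $X\cup\{0\}$ implies
$$k+(2k-1)+(2k+0.003g)\le|S\cap[1,3s]|=k+\nu(2s)+\nu(3s)\le5k+2j+2.$$
This is a contradiction.

\emph{Step 2.} Since $k>g/10+1$, we have $d\le4$. By Lev's theorem, the genus $\gamma$ of $S/d$ satisfies
$$\gamma\le\sum_{h\ge1}\max\Big(0,\frac sd-h(k-1)-1\Big)<\sum_{h\ge1}\max\Big(0,\frac g{2d}-\frac{hg}{10}\Big).$$
For $d=1,2,3,4$, the last sum is $g$, $g/5$, $g/15$, $g/40$. The case $d=1$ is absurd, and $d=2$ gives more than $g/4$ even elements in $A$. So $d\in\{3,4\}$.

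Let $P=(A\cup\{0\})\cap d\Z$. All gaps of $S/d$ are below $2\gamma\le g/d$, so $|P|=\lfloor g/d\rfloor+1-\gamma$. The set $S\cap[0,2g]$ contains at least $2|P|-1+\gamma$ multiples of $d$. If $A$ meets another residue class in a nonempty set $Q$, then $S\cap[0,2g]$ has at least $|P+Q|\ge|P|+|Q|-1$ elements in that class. Two or more such classes would give
$$g+1\ge3|P|+\gamma+r-2\ge3g/d-2\gamma+r-2>1.03g.$$
So there is exactly one, and it is coprime to $d$ because $\gcd A=1$. Then $Q+Q$ lies in a third class, and
$$g+1\ge(2|P|-1+\gamma)+(|P|+|Q|-1)+(2|Q|-1)=3r+\gamma.$$
Hence $\gamma\le j+1$. If $j=-1$, equality holds, so $A$ determines $S$. In that case $\gamma=0$, so $Q$ is determined by its class and its size.
\end{proof}

\begin{lemma}\label{lem:top}
There is an $\varepsilon>0$ such that the following holds for $r\ge(1/3-\varepsilon)g$. If $j\le-2$, every semigroup counted by $n_{g,r}$ is even. If $j\ge-1$, then \eqref{eq:wild} holds.
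\end{lemma}

\begin{proof}
Put $J=j+2\le3\varepsilon g+2$. All implied constants here are absolute. For $J\ge1$ we have $a_{J,r}\ge\binom{r+J-1}J\ge(r/J)^J$. Let $S$ be a semigroup that is not even.

\emph{Case 1: $m\le g/2$.} Here $\gcd A$ is $1$ or $3$. If it is $3$, then \eqref{eq:half} shows that $S/3$ has genus $\lfloor g/3\rfloor-r$. So $J\ge2$, and we put $d=3$. If it is $1$, take $d$ from Lemma \ref{lem:structure}. In both cases $J\ge1$, and $T=S/d$ has genus $\gamma\le J$.

There are at most $4^\gamma$ choices for $T$. Each nonzero residue class of $S$ has the form $\{b+di:i\in I\}$ with $T\subseteq I\subseteq\N$, which leaves at most $2^\gamma$ choices for $I$. For a class that meets $A$, the value of $r$ leaves at most $\gamma+1$ choices for $b$. At most two other values of $b$ remain, and the genus determines the last one. So the count is at most $C^Jg$ for $J\ge2$, and it is $O(1)$ for $J=1$. For small $\varepsilon$, this is $O(a_{J,r}/g)$.

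\emph{Case 2: $m>g/2$.} Here $2r-1\le|A+A|\le g-r=2r+j$, so $J\ge1$. Let $M=\max A$, and let $h$ be the number of gaps in $[m,M]$. The differences of $A$ are coprime, since $2(r-1)>g/2$. Freiman's theorem gives $h<J$, and the pigeonhole principle gives
$$[2m+2h,2M-2h]\subseteq A+A.$$
Let $h_0$ count the gaps in $[m+2h,M-2h]$. Since $A+A$ contains $A+m$ and $A+M$, it misses at most $h-h_0$ points of $[2m,2M]$. Thus $2r+j\ge2r-1+h+h_0$, and $h_0\le J/2$.

Suppose that $S$ is wild, so $3m<F<2g$. Adding $m$ and $M$ to the displayed interval shows that $S\supseteq[3m+2h,2g]$. Hence
$$B\subseteq(g,2m+2h)\cup(2M-2h,3m+2h).$$
The second interval has $O(J)$ points, because $3m-2M\le2g/3-2r+2$. So $r\le2m-g+O(J)$, which gives
$$m=2g/3-O(J),\qquad M=g-O(J),\qquad F=2g-O(J).$$
If $x\in S\cap(g,2m)$, then $F-x$ is one of the $O(J)$ gaps in $(m,g)$. Therefore $S$ is determined by $m,M,F$, the $h_0$ gaps above, and $O(J)$ further binary choices. The count is at most
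$$C^J\sum_{i\le J/2}\binom gi\le(Cg/J)^{J/2}\le\tfrac14(r/J)^J$$
when $\varepsilon$ is small.
\end{proof}

Lemmas \ref{lem:bulk} and \ref{lem:top} establish \eqref{eq:wild}, and with it Theorem \ref{thm:dense}.

\section{Proof of Theorem \ref{thm:sparse} and Theorem \ref{thm:final}}

We now assume that $1\le r\le\varepsilon g$ with $\varepsilon$ small, so every semigroup is tame or wild. Put
$$p=r/g,\qquad\lambda=r^2/g,\qquad\Phi=\Phi(r,r).$$
Call a wild semigroup \textbf{stuck} if $g+1\in B$ or $g+1\in A+A$. If $S$ is wild and not stuck, then $S\setminus\{g+1\}$ is a semigroup of genus $g+1$ and ordinarization number $r$, and it is not tame. This map is injective. Also $\Phi(r,r-1)\ge p\Phi$, since $|Y(X)|\le g$. By Lemma \ref{lem:tame}, it therefore suffices to prove that
\begin{equation}\label{eq:stuck}
\#\{\text{stuck semigroups}\}\le\tfrac12p\Phi.
\end{equation}

Taking $X$ among the largest $\lfloor g/4\rfloor$ points of $[1,g]$ gives $\Phi(i,l)\ge\binom{g/4}i\binom{g/2}l$. Thus, for $i,l\le r$,
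\begin{equation}\label{eq:crude}
15^{-r}\binom gi\binom gl\le\Phi(i,l)\le\binom gi\binom gl,\qquad\Phi\ge\Big(\frac18-\varepsilon\Big)^r\Big(\frac{g^r}{r!}\Big)^2.
\end{equation}

The set $A\cap[1,g/2]$ is a union of chains $a/2,a/4,\dots$ attached to elements $a\in A\cap(g/2,g]$. So it can be encoded by a multiset of such elements, which records the chain lengths. In the same way, the gaps above $g+m$ form chains $b+m,b+2m,\dots$ attached to gaps $b\in(g,g+m]$.

We begin with bounded $\lambda$.

\begin{lemma}\label{lem:small}
Fix $K$. If $\lambda\le K$, the number of stuck semigroups is $o(p\Phi)$.
\end{lemma}

\begin{proof}
Constants may depend on $K$. We first show that
\begin{equation}\label{eq:ratio}
\Phi(i,l)\le(Cp)^{2r-i-l}\Phi\qquad(0\le i,l\le r).
\end{equation}
If $\min(i,l)<r/2$, this follows from \eqref{eq:crude}. Otherwise \eqref{eq:crude} shows that, for small $c_0$, at most a proportion $2^{-r}$ of the flat pairs have $|Y(X)|<c_0g$ or $\min X>(1-c_0)g$. For the other pairs, a gap can be added in at least $cg$ ways. There are also at least $cg$ ways to add an element above $\min X$. Each removes at most $r+1$ points from $Y(X)$, and so multiplies $\binom{|Y(X)|}l$ by at least $e^{-C\lambda}$. Thus increasing $i$ or $l$ by one multiplies $\Phi(i,l)$ by at least $cg/r$, which proves \eqref{eq:ratio}.

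Next we attach a flat pair $(A',B')$ to each stuck semigroup. Let $W=A\cap[1,g/2]$ and $s=|W|$. If $g+1\in B$, put $A'=A\setminus W$. Otherwise choose $w^*\le a^*$ in $A$ with $w^*+a^*=g+1$, and put $A'=A\setminus(W\cup\{a^*\})$. In both cases put
$$B'=(B\cap Y(A'))\setminus\{g+1\},\qquad t=|B\setminus Y(A')|.$$
Then $|A'|+|B'|=2r-s-t-1$.

If $s=t=0$, wildness forces $m=a^*=(g+1)/2$ and $F-m\in B$. The flat pair $(A',B\setminus\{F-m\})$ then determines $S$, so this case contributes $O(p^2\Phi)$.

In general, the chain lengths of $W$ have at most $(2r)^s/s!$ possibilities. In the second case, the position of $w^*$ in $W\cup\{a^*\}$ then determines $a^*$. Every gap in $B\setminus Y(A')$ lies in $\min A'+(B'\cup\{g+1\})$. By \eqref{eq:ratio}, the contribution of $(s,t)$ is at most
$$Cp\Phi\,\frac{(s+2)(C\lambda)^{s+t}}{s!\,t!}.$$
This proves the lemma when $r<g^{0.49}$. For $r\ge g^{0.49}$, the bound is summable, so we may fix $(s,t)\ne(0,0)$. Each flat pair has $O(r^{s+t})$ preimages. It remains to show that almost every flat pair of the relevant sizes has $o(r^{s+t})$.

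Let $a_1<a_2$ be the least elements of $A'$, let $F'=\max B'$, and let $L=g^{3/4}$. We claim that almost every flat pair has the following properties.
\begin{enumerate}
\item[(i)] $a_2-a_1\le L$.
\item[(ii)] $a_1\le g/2+L$ or $F'>3g/2$.
\item[(iii)] Only $o(r)$ gaps $b\in B'$ satisfy $b\le g+L$ or $b+a_1-a_2\in B'$.
\item[(iv)] Only $o(r)$ integers $w\le g/2$ with $2w\in A'$ satisfy $2w>g-2L$, $w+a_1\in A'$, or $F'-w\in B'$.
\end{enumerate}

If (i) fails, insert an element in $(a_1,a_2)$. If (ii) fails, insert one in $(g/2,a_1)$. As before, we may discard the sets $A'$ that offer fewer than $c_0g$ positions for $B'$, counting only positions up to $3g/2$ in case (ii). Each insertion then keeps a positive proportion of the pairs flat. The inserted element can be recovered as the second smallest or the smallest. Since $\Phi(i+1,l)\le g\Phi(i,l)/(i+1)$, the proportion of failures is $O(g/(rL))+o(1)=o(1)$.

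Suppose that one of the five conditions in (iii) and (iv) holds $\alpha r$ times, for fixed $\alpha>0$. Fix $a_1,a_2,F'$. Each relation links a point to at most two others. So some $q=\lceil\alpha r/3\rceil$ points of the pair lie in a set of size at most $3L$ determined by the remaining points. By \eqref{eq:crude}, the proportion of such pairs is at most $g^3\,15^r(2p)^q\binom{3L}q=o(1)$. This proves the claim.

Take a flat pair satisfying (i)--(iv). A gap $b\in B\setminus Y(A')$ has $b-a_1\in B'\cup\{g+1\}$. Moreover, either $b\le g+a_2$ or $b-a_2\in B'\cup\{g+1\}$. By (i) and (iii) there are $o(r)$ choices for $b$, which settles the case $t\ge1$.

Let $t=0$ and $s\ge1$. Apart from $O(r^{s-1})$ choices, every $w\in W$ has $2w\in A'$, and has $w+a_1\ne a^*$ when $a^*$ is defined. If $F'>3g/2$, then $F'-w\in B'\cup\{g+1\}$. Otherwise (ii) gives $2w>g-2L$ or $w+a_1\in A'$. By (iv), there are $o(r)$ choices for each $w$.
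\end{proof}

For large $\lambda$, we first determine the typical shape of $A$. Call a family \textbf{negligible} if its size is at most $e^{-\kappa r}\Phi$ for some constant $\kappa>0$. When $\lambda\ge1$, such a family has size $o(p\Phi)$.

\begin{lemma}\label{lem:shape}
For every sufficiently small $\eta>0$, there are $K,\varepsilon>0$ with the following property. If $\lambda\ge K$ and $r\le\varepsilon g$, then all semigroups outside a negligible family satisfy:
\begin{enumerate}
\item[(a)] At most $\eta g$ points of $(g,3g/2]$ lie in $A+A$. All but $\eta g$ points of $(3g/2,2g]$ are sums of two elements of $A\cap(0.7g,g]$.
\item[(b)] $|A\cap[1,0.7g]|\le\eta r$ and $|A\cap(0.7g,0.8g]|\ge r/10$.
\item[(c)] $m\ge0.49g$, $F\ge1.49g$, and at most $\eta r$ gaps exceed $g+m$.
\item[(d)] For each $w\in A\cap[1,2g/3]$, at least $r/20$ of the numbers $w+a$ with $a\in A\cap(0.7g,0.8g]$ are not sums of two elements of $A$ larger than $w$.
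\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta$ small in terms of $\eta$, then $K\ge2\delta^{-3}$ and $\varepsilon$ small in terms of $\delta$. We write $\delta'$ for quantities that tend to $0$ with $\delta$. We write $x\approx y$ if $|x-y|\le\delta'g$, and use the same notation for sets whose symmetric difference has at most $\delta'g$ points.

By the chain encoding, at most $2r\,2^r(2p)^{\delta r}\binom gr^2$ semigroups have more than $\delta r$ elements in $[1,g/2]$ or more than $\delta r$ gaps above $g+m$. This family is negligible by \eqref{eq:crude}, and we discard it.

We use a greedy procedure in the style of Kleitman and Winston \cite{KW}. Let $\theta\ge g/2$ be a threshold with $|A\cap[1,\theta]|\le2\delta r$. Initially $\theta=g/2$. Put $t=\lfloor\delta r\rfloor$. Let $T_1$ consist of the $t$ least elements of $A$ above $\theta$, let $T_2$ consist of the $t$ largest elements, and set $T=T_1\cup T_2$ and $H=(\max T_1,\min T_2)$.

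Start with $P=\emptyset$. While some $a\in A\cap H$ has more than $\delta t$ points of $a+T$ outside $P+T$, add it to $P$. The process ends with $|P|\le g/(\delta t)\le\delta r$. Put
$$D=P+T,\qquad\Gamma=\{x\in H:|(x+T)\setminus D|\le\delta t\},\qquad u=|\Gamma|.$$
Then $A\cap H\subseteq\Gamma$. By averaging, there are $\tau_i\in T_i$ with $|(\Gamma+\tau_i)\setminus D|\le\delta g$. The sets $\Gamma+\tau_1$ and $\Gamma+\tau_2$ are disjoint subsets of $(g,2g]$.

Let $v$ and $y$ count the points outside $A+A$ in $(g,2g]$ and in $(g,\min(F,g+m)]$, respectively. Then
\begin{equation}\label{eq:chain}
y\le v\le g-|D|\le g-2u+2\delta g.
\end{equation}
The sets $A\cap[1,\theta]$, $T_1$, $T_2$ and $P$ have at most $5\delta r$ points in total, and they determine $\Gamma$. So the number of semigroups with given $u,y,F$ is at most
\begin{equation}\label{eq:count}
\sum_{k\le5\delta r}4^k\binom gk\binom u{r-k}\sum_{l\le\delta r}\binom gl\binom y{r-l}\le e^{\delta'r}\Big(\frac{uy}{g^2}\Big)^{(1-5\delta)r}\Big(\frac{g^r}{r!}\Big)^2.
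\end{equation}
By \eqref{eq:crude}, outside a negligible family we have $uy\ge(1/8-\delta')g^2$. Then \eqref{eq:chain} forces $u\approx g/4$ and $y\approx v\approx|D|\approx g/2$. This proves (c), and it shows that
$$(\Gamma+\tau_1)\cup(\Gamma+\tau_2)\approx D\approx(A+A)\cap(g,2g].$$
Since $v\approx y$, these sets nearly cover $(g+\tau_1,2g]$, an interval that $\Gamma+\tau_1$ misses. Thus $g-\tau_1\le u+\delta'g$. As $\Gamma\subseteq(\tau_1,g]$, we obtain
$$\tau_1\approx3g/4,\qquad\Gamma\approx(3g/4,g],\qquad D\approx(3g/2,2g].$$
In particular $|A\cap[1,0.7g]|\le2\delta r$. We may therefore repeat the argument with $\theta=0.7g$, which gives (a).

About a fifth of $\Gamma$ lies in $(0.7g,0.8g]$. By Hoeffding's inequality, the proportion of $(r-k)$-subsets of $\Gamma$ with fewer than $r/10$ points there is at most $e^{-cr}$, with $c$ absolute. Inserting this factor in \eqref{eq:count}, where $uy\le(1/8+\delta')g^2$, proves (b).

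For (d), fix $w$. Call $a\in A\cap(0.7g,0.8g]$ redundant if $w+a$ is a sum of two elements of $A$ larger than $w$. Both summands are then smaller than $a$. Given all other elements of $A$, we can recover the redundant ones by scanning $x\in(0.7g,0.8g]$ upwards. We ask whether $x\in A$ only when $w+x$ is a sum of two known elements larger than $w$. By (a), there are at most $\eta g$ questions. Hence the number of remaining semigroups that violate (d) is at most
$$g\binom gr\sum_{l\ge r/20}\binom g{r-l}\binom{\eta g}l\le g\,2^r\eta^{r/20}\Big(\frac{g^r}{r!}\Big)^2.$$
This is negligible for small $\eta$.
\end{proof}

Property (d) says that each small element excludes many potential gaps. We exploit this by exchanging small elements for large ones.

\begin{lemma}\label{lem:large}
There are $K,\varepsilon>0$ such that \eqref{eq:stuck} holds when $\lambda\ge K$ and $r\le\varepsilon g$.
\end{lemma}

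\begin{proof}
Apply Lemma \ref{lem:shape} with a fixed $\eta\le10^{-5}$, and consider stuck semigroups satisfying (a)--(d). The set
$$W_0=\{w\in A:2w\le g\text{ or }3w<F\}$$
is a nonempty initial segment of $A$ contained in $[0.49g,2g/3]$. If $g+1\in B$, put $W=W_0$. Otherwise write $g+1=w^*+a^*$ with $w^*\le a^*$ in $A$, and put $W=W_0\cup\{a^*\}$. Here $a^*\le0.51g+1$, and either $w^*\in W_0$ or $w^*=a^*$.

Fix $s=|W|\le\eta r$ and $A'=A\setminus W\subseteq(g/2,g]$. Put $m'=\min A'\le0.8g$ and $y=|Y(A')|\ge0.49g$. By (d), each $w\in W_0$ supplies at least $r/20$ points of $(A+A)\cap Y(A')$ below $1.47g$. Different $w$ supply different points. So there are at least $sr/40$ such points, which we call \textbf{blocked}.

Let $R\subseteq B$ consist of $F$, the gaps $b>g+m'$, and the gaps $b-m'$ for these $b$. If there are $t\ge1$ gaps above $g+m'$, then $|R|=2t$, and by (a) these $t$ gaps lie in a set of size at most $\eta g$ determined by $A'$. If $t=0$, then $R=\{F\}$. The set $B\setminus R$ is a subset of
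$$Y_R=\big(Y(A')\cap(g,F)\big)\setminus R,\qquad|Y_R|\ge0.4g.$$
Put $N_R=\binom{|Y_R|}{r-|R|}$. The terms with $t=0$ sum to at most $\binom yr$, so
\begin{equation}\label{eq:R}
\sum_RN_R\le\sum_{t\ge0}\binom{\eta g}t\binom y{r-2t}\le\binom yr\sum_{t\ge0}\frac{(\eta g)^t(3p)^{2t}}{t!}=e^{9\eta\lambda}\binom yr.
\end{equation}
If we require $g+1\in R$, then $g+1+m'$ is one of the $t$ gaps, and this bound improves by a factor $9p^2$.

Fix $R$. For a given $W$, the proportion of the $N_R$ subsets that contain $i\le s+1$ prescribed points and avoid the blocked points is at most
$$(3p)^i\Big(1-\frac{sr}{40g}\Big)^{r/2}\le(3p)^ie^{-s\lambda/80}.$$
Each $w\in W_0$ satisfies $2w\in A'$, $F-w\in R$, or $F-w\in B\setminus R$. The first two alternatives allow at most $r$ values each. The third allows at most $g$ values and prescribes a point, which costs a factor $3p$. Summing over $w$ thus contributes a factor of at most $5r$.

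Being stuck gives a further saving. If $g+1\in A+A$, then $a^*$ has at most $s$ values once the rest of $W$ is known. If $g+1\in B\setminus R$, then either there is an extra prescribed point, or $F-g-1\in W$. The case $g+1\in R$ was treated above. Since $1/r\le p$, \eqref{eq:R} shows that the number of our semigroups with the given $A'$ is at most
\begin{equation}\label{eq:givenA}
Csp\,(5r)^se^{-s\lambda/80+9\eta\lambda}\binom yr.
\end{equation}

Now add to $A'$ a random $s$-subset $V$ of $(0.9g,g]\setminus A'$, a set with at least $0.09g$ points. As $m'\le0.8g$, we have $Y(A'\cup V)=Y(A')\setminus(V+A')$. By (a) and (b), the expected number of points lost is at most
$$s\Big(\eta r+r\cdot\frac{\eta g}{0.09g}\Big)\le13\eta sr.$$
So at least half of the choices lose at most $26\eta sr$ points. No point up to $1.4g$ is lost, so at least $0.39g$ points remain. Each lost point therefore multiplies the binomial coefficient by at least $e^{-3p}$, and
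$$\sum_V\binom{|Y(A'\cup V)|}r\ge\frac12\binom{0.09g}se^{-78\eta s\lambda}\binom yr.$$
The sum of the left side over all $A'$ is at most $\binom rs\Phi$. Hence
$$\sum_{A'}\binom yr\le2(12p)^se^{78\eta s\lambda}\Phi.$$
Together with \eqref{eq:givenA}, this bounds the number of stuck semigroups by
$$o(p\Phi)+Cp\Phi\sum_{s\ge1}s\big(60\lambda e^{-\lambda/100}\big)^s.$$
For large $K$, this is at most $p\Phi/2$.
\end{proof}

Take $K$ and $\varepsilon$ from Lemma \ref{lem:large}, and apply Lemma \ref{lem:small} with this $K$. We obtain \eqref{eq:stuck} for all $1\le r\le\varepsilon g$, which proves Theorem \ref{thm:sparse}.

\begin{proof}[Proof of Theorem \ref{thm:final}]
Let $g$ be large. We have $n_{g,0}=1$, and Theorems \ref{thm:dense} and \ref{thm:sparse} cover $1\le r\le(g+2)/3$. If $r>(g+2)/3$, then Lemmas \ref{lem:even} and \ref{lem:top} give
$$n_{g,r}=e_{\lfloor g/2\rfloor-r},\qquad n_{g+1,r}=e_{\lfloor(g+1)/2\rfloor-r},$$
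where $e_\gamma=0$ for $\gamma<0$. For even $g$, these numbers are equal. For odd $g$, they are $e_\gamma$ and $e_{\gamma+1}$ with $\gamma=(g-2r-1)/2$, and Lemma \ref{lem:emono} applies once $g-2r$ is large.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BMS} J. Balogh, R. Morris and W. Samotij, \emph{Independent sets in hypergraphs}, J. Amer. Math. Soc. 28 (2015).
\bibitem{BT} M. Bernardini and F. Torres, \emph{Counting numerical semigroups by genus and even gaps}, Discrete Math. 340 (2017).
\bibitem{BA08} M. Bras-Amor\'os, \emph{Fibonacci-like behavior of the number of numerical semigroups of a given genus}, Semigroup Forum 76 (2008).
\bibitem{BA12} M. Bras-Amor\'os, \emph{The ordinarization transform of a numerical semigroup and semigroups with a large number of intervals}, J. Pure Appl. Algebra 216 (2012).
\bibitem{CK} S. Cyrusian and N. Kaplan, \emph{Ordinarization numbers of numerical semigroups}, preprint, 2025.
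\bibitem{EF} S. Eliahou and J. Fromentin, \emph{Gapsets and numerical semigroups}, J. Combin. Theory Ser. A 169 (2020).
\bibitem{Fr} G. A. Freiman, \emph{Foundations of a Structural Theory of Set Addition}, Amer. Math. Soc., 1973.
\bibitem{Fr2} G. A. Freiman, \emph{Inverse additive number theory XI. Long arithmetic progressions in sets with small sumsets}, Acta Arith. 137 (2009).
\bibitem{Gr} B. Green, \emph{A Szemer\'edi-type regularity lemma in abelian groups, with applications}, Geom. Funct. Anal. 15 (2005).
\bibitem{Ka} N. Kaplan, \emph{Counting numerical semigroups}, Amer. Math. Monthly 124 (2017).
\bibitem{KW} D. J. Kleitman and K. J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. 41 (1982).
\bibitem{Lev} V. F. Lev, \emph{Structure theorem for multiple addition and the Frobenius problem}, J. Number Theory 58 (1996).
\bibitem{Liu} M. Liu, \emph{Genus monotonicity for numerical semigroups}, arXiv:2611.38230.
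\bibitem{OR} A. M. Odlyzko and L. B. Richmond, \emph{On the unimodality of high convolutions of discrete distributions}, Ann. Probab. 13 (1985).
\bibitem{ST} D. Saxton and A. Thomason, \emph{Hypergraph containers}, Invent. Math. 201 (2015).
\bibitem{Zhai} A. Zhai, \emph{Fibonacci-like growth of numerical semigroups of a given genus}, Semigroup Forum 86 (2013).
\bibitem{Zh} S. Zhang, \emph{Log-concavity in powers of infinite series close to $(1-z)^{-1}$}, arXiv preprint, 2022.
\bibitem{Zhu} D. G. Zhu, \emph{Sub-Fibonacci behavior in numerical semigroup enumeration}, arXiv:2202.05755.
\end{thebibliography}

\end{document}
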